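# Optimal Space and Constant Update Time for Weighted k-Matching in Dynamic Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, the space needed to find a maximum-weight matching with exactly $k$ edges in one pass over a stream of edge insertions and deletions. For $n$ vertices and $W$ distinct weights, it is
$$\Theta\big(W(k^2+k\log(2k)\log^2 n)\big)\text{ bits}$$
whenever $Wk^2\le n^{2-\Omega(1)}$, and for all $k\le n/2$ in the unweighted case. The algorithm takes $O(1)$ expected time per update. For $k\ge\log^{2+\Omega(1)}n$, we obtain $O(Wk^2)$ bits with $O(1)$ worst-case update time. The previous bounds were $Wk^2\operatorname{polylog}n$ space, $\operatorname{polylog}n$ update time, and a lower bound of $\Omega(k^2+W\log W)$ bits.

## 1. Introduction

### Model

A simple graph $G$ on $V=[n]$ starts empty. Each update inserts an absent edge or deletes a present edge, and carries that edge's weight. Weights are integers of $O(\log n)$ bits, and at most $W$ distinct weights occur. The stream is independent of the algorithm's randomness.

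At the end, the algorithm must output a maximum-weight matching with exactly $k$ edges, or report that no $k$-matching exists. The edges of weight $w$ form the *class* $G_w$.

We use a word RAM with $\Theta(\log n)$-bit words. The parameters $n,k,W$ are given in advance, and tables are initialised before the stream. Update times exclude translating a weight into an index in $[W]$. This translation is free for weights $1,\dots,W$. Otherwise it is one dictionary operation, which takes $O(1)$ expected time.

### Previous results

Chitnis et al. [2] gave an algorithm with $Wk^2\operatorname{polylog}n$ space and $\operatorname{polylog}n$ update time, under the promise that the matching number is at most $k$. They also proved an $\Omega(k^2)$-bit lower bound.

Chen, Huang, Kanj, Li and Xia [1] removed the promise. Their algorithm uses $O(Wk^2\log^5(2k)\log^2n)$ bits and $\operatorname{polylog}n$ update time. They proved a lower bound of $\Omega(k^2+W\log W)$ bits. To my knowledge, these are the best previous bounds stated for the problem. They asked whether the gap between the bounds can be closed, and whether the unweighted problem admits $O(k^2)$ space with $O(1)$ update time.

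Bounds tight up to a constant factor are known for related problems: approximate matching as a function of $n$ [3], finding elements in the support of a vector [4], and spanning forests [5].

### New results

**Theorem 1.** Fix a positive integer $\beta$. For all $1\le k\le n/2$ and all $W$, there are one-pass algorithms for maximum-weight $k$-matching that are correct with probability at least $1-(2k)^{-\beta}$ and have the following bounds.

* **(a)** Space $O(W(k^2+k\log(2k)\log^2n))$ bits. Every update takes $O(1)$ expected time and $O(\log 2k)$ worst-case time.
* **(b)** For any fixed $\gamma>0$, space $O(W(k^2+k^{1+\gamma}\log^2n))$ bits and $O(1)$ worst-case update time.

The space includes all random seeds. The final query takes $\operatorname{poly}(k,W,\log n)$ time within the same space bound.

**Theorem 2.** Fix $\gamma>0$ and let $n$ be sufficiently large. Suppose that $Wk^2\le n^{2-\gamma}$, or that $W=1$ and $k\le n/2$. Every one-pass algorithm that is correct with probability at least $2/3$ for weights in $\{1,\dots,W\}$ uses
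$$\Omega\big(W(k^2+k\log(2k)\log^2n)\big)\text{ bits}.$$

Some upper limit on $Wk^2$ is necessary, since the whole graph fits in $O(n^2\log 2W)$ bits.

The theorems answer the unweighted question of [1] under either way of measuring space. With $O(1)$ expected update time:

* $O(k^2)$ **words** are achievable exactly when $k=\Omega(\log n\log\log n)$.
* $O(k^2)$ **bits** are achievable exactly when $k=\Omega(\log^2n\log\log n)$.

The update time can be made worst-case for $k\ge\log^{1+\Omega(1)}n$ and $k\ge\log^{2+\Omega(1)}n$, respectively.

Our error is two-sided, whereas that of [1] is one-sided. The separate insertion-only algorithm of [1] uses $O(k^2)$ words regardless of $W$, and is not superseded for large $W$.

### Approach and credit

For each class, we find either a large matching or a vertex cover of size $O(k)$. We then grow an optimal matching one edge at a time. At each step, a cover vertex needs only a few neighbours outside the current matching, together with some of its adjacencies to known vertices. The latter cost $O(1)$ bits each. A stability argument shows that the current matching cannot use up a vertex's sampled neighbours.

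Several ingredients come from earlier work:

* Paying $O(1)$ bits for positions known at query time is an idea of Assadi and Shah [3]. Our implementation is related to Price's set-query sketch [6].
* Sampling monochromatic edges is from [2].
* Greedy matching on successive samples is the filtering method of [7].
* The exchange argument in Section 5.1 is the usual kernel argument, as in [1].
* The lower bound adapts the random masking argument of Kapralov et al. [4]. Nelson and Yu [5] showed that solving many support-finding instances together costs an extra logarithmic factor. We prove the form we need directly.

## 2. Conventions and hashing

Let $\tau$ be the least power of two with $\tau^{12}\ge\max(30k,\kappa_0)$, where $\kappa_0$ is a large constant. Put
$$\kappa=\tau^{12}=\Theta(k),\qquad \sigma=\tau^2=\kappa^{1/6},\qquad K=5k,\qquad Q=\kappa^{4(\beta+4)}.$$

An event holds *whp* if, for any prescribed constant $a$, the hidden constants and $\kappa_0$ can be chosen so that it fails with probability at most $\kappa^{-a}$. The exponent in $Q$ does not depend on $a$, so we may take union bounds over $\operatorname{poly}(Q)$ such events.

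A sketch is *cheap* if it has $O(1)$ worst-case update time and uses $O(\kappa^2+\kappa^{3/2}\log n)$ bits. By the AM–GM inequality, this is $O(k^2+k\log^2n)$ bits.

We use the following result of Christiani, Pagh and Thorup [8, Corollary 1]. Fix a constant $t$, let $s\le u$, and let words have $\Omega(\log u)$ bits. One can randomly construct a family of functions from $[u]$ to any range of size $u^{O(1)}$ that is $s$-wise independent with probability at least $1-1/u$. The family and a member of it occupy $O(su^{1/t})$ words, and evaluation takes $O(1)$ time.

Take $s=\kappa^{4/3}$, let $u$ be a large constant power of $\kappa$, and choose $t$ with $u^{1/t}\le\kappa^{1/6}$. Compose this function with a universal hash into $[u]$. We call the result a **fast hash**. It has these properties:

* It maps $O(\log n)$-bit keys to any prescribed range of size $\kappa^{O(1)}$.
* It uses $O(\kappa^{3/2})$ words and $O(1)$ time.
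* For any fixed set of $\kappa^{O(1)}$ keys, conditioned on an event that holds whp, its values on that set are uniform and $\kappa^{4/3}$-wise independent.

Each analysis below examines a fast hash on only $\kappa^{O(1)}$ keys, fixed independently of that hash. We therefore treat the independence as exact and absorb the exceptional event into the error probability. Different hashes and sketches use independent randomness unless stated otherwise.

## 3. A matrix sketch

Let $A\in\mathbb F_2^{V\times V}$ be updated by flipping entries. A set $U\subseteq V$ with $|U|\le\kappa$ is supplied at query time. Write $\bar U=V\setminus U$.

A row is *light* if it has at most $\sigma$ ones in the columns $\bar U$. Light columns are defined symmetrically. The pair $(A,U)$ is *admissible* if all rows and columns indexed by $\bar U$ are light and $A[\bar U,\bar U]$ has at most $\kappa\sigma$ ones. The rows and columns indexed by $U$ may be arbitrarily dense.

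**Lemma 3.** There is a cheap sketch from which, given $U$, one can compute a set $Z$ of $O(\kappa^{3/2})$ vertices and evaluate a matrix $\hat A$ supported on $(U\cup Z)^2$, such that:

1. For every fixed admissible $(A,U)$, whp $\hat A_{uv}=A_{uv}$ for all light rows $u$ and light columns $v$.
2. If $A[\bar U,\bar U]=0$, then always $\hat A[\bar U,\bar U]=0$.

Decoding takes $\operatorname{poly}(\kappa)$ time and $O(\kappa^{3/2})$ extra words.

**Proof.** A *frame* is a pair of fast hashes $h_0,h_1$ from $V$ into two disjoint sets of $2\kappa$ nodes each. Its matrix $P\in\mathbb F_2^{4\kappa\times V}$ has ones in column $z$ at rows $h_0(z)$ and $h_1(z)$.

For $u\in V$, form the bipartite multigraph on the nodes with edges $h_0(z)h_1(z)$ for $z\in U\setminus\{u\}$. Let $L_u$ be the component of $h_0(u)$, and set $f_u=P^{\mathsf T}\mathbf 1_{L_u}$. Then $f_u$ always vanishes on $U\setminus\{u\}$.

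The expected number of paths of length $\ell$ from $h_0(u)$ is at most $\kappa^\ell(2\kappa)^{-\ell}$. Hence $\mathbb E|L_u|\le2$. The value $h_1(u)$ is independent of $L_u$, as are the hash values of any $z\notin U\cup\{u\}$. Therefore
$$\Pr[f_u(u)\ne1]\le1/\kappa,\qquad \Pr[f_u(z)\neq0]\le1/\kappa\quad(z\notin U\cup\{u\}).\tag{1}$$

*Reading an entry.* For two independent frames, store $PAP'^{\mathsf T}$. This table has $16\kappa^2$ bits, and an update flips four of them. It determines
$$f_u^{\mathsf T}Af'_v=\mathbf 1_{L_u}^{\mathsf T}(PAP'^{\mathsf T})\mathbf 1_{L'_v}.$$
Suppose row $u$ and column $v$ are light. Apart from entry $(u,v)$, the only ones of $A$ that can contribute are at most $\sigma$ in row $u$, at most $\sigma$ in column $v$, and at most $\kappa\sigma$ others in $\bar U\times\bar U$. By (1),
$$\Pr[f_u^{\mathsf T}Af'_v\ne A_{uv}]\le\frac2\kappa+\frac{2\sigma}\kappa+\frac{\kappa\sigma}{\kappa^2}\le\frac{5\sigma}\kappa.$$
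The majority of a constant number of independent copies is thus correct whp.

If $u,v\notin U$, both $f_u$ and $f'_v$ vanish on $U$. The estimate is then zero whenever $A[\bar U,\bar U]=0$.

*Finding vertex names.* One trial uses a new frame $P$, three more frames $P'_1,P'_2,P'_3$, and a fast hash $\phi:V\to[\sigma^3]$. It stores the three tables $PA(P'_j)^{\mathsf T}$. For each node $y$ and each $b\in[\sigma^3]$, it also stores the XOR of the names in
$$\{v:\phi(v)=b,\ (PA)_{yv}=1\}.$$
There are $4\kappa\sigma^3=4\kappa^{3/2}$ such words, and an update changes two of them.

As $u$ ranges over $V$, there are at most $5\kappa$ possibilities for $L_u$: the sets for $u\in U$, and the components of the multigraph formed by all of $U$. For each such set $L$, consider the vector $x=\mathbf 1_L^{\mathsf T}PA$. The decoder does the following.

1. For each $z\in U$, it estimates $x_z$ by the majority of $\langle x,f'_z\rangle$ over the three frames.
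2. For each $b$, it computes by linearity the XOR of the names in $\operatorname{supp}(x)\cap\phi^{-1}(b)$.
3. It removes the estimated contribution of $U$ from these XORs and puts the resulting valid names into $Z$.

Suppose $A_{uv}=1$, row $u$ is light, and $v\notin U$. Take $L=L_u$. Since column $v$ is light, $x_v=1$ except with probability $(1+\sigma)/\kappa$. The expected number of ones of $x$ outside $U$ is at most $\sigma+\kappa\sigma/\kappa=2\sigma$. So there are at most $\sigma^2$ of them, except with probability $2/\sigma$.

Fix such an $x$. By (1), each estimate $\langle x,f'_z\rangle$ is wrong with probability at most $2\sigma^2/\kappa$. Some majority is wrong with probability at most $3\kappa(2\sigma^2/\kappa)^2=12/\sigma^2$. Another element of $\operatorname{supp}(x)\setminus U$ has the same $\phi$-value as $v$ with probability at most $1/\sigma$. Hence the trial puts $v$ into $Z$ with probability $1-O(1/\sigma)$.

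Run a constant number of trials for both $A$ and $A^{\mathsf T}$. Only $O(\kappa\sigma)$ names have to be found. So whp every one of $A$ in a light row and a light column lies in $(U\cup Z)^2$. Define $\hat A$ on this set by the entry estimates, whose randomness is independent of $Z$. A union bound over its $O(\kappa^3)$ entries finishes the proof. ∎

## 4. A large matching or a small cover

In this section, $\Gamma$ is an unweighted graph given by a dynamic stream. Let $g:V\to[Q]$ be a fast hash, viewed as a colouring. Let $X$ be the set of colours that contain a monochromatic edge of $\Gamma$.

**Lemma 4.** Fix $g$ and a power of two $t$ with $32\le t\le\kappa$. For some $R=O(\log\kappa/\log t)$, there is a sketch of $O(\kappa t^3R\log n)$ words with the following properties.

* An update takes $O(R)$ time for a monochromatic edge and $O(1)$ time otherwise.
* It always returns a set $F$ of at most $K$ monochromatic edges of $\Gamma$ with distinct colours. In particular, $F$ is a matching.
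* Whp $|F|=\min(|X|,K)$.

**Proof.** Ignore edges that are not monochromatic. In each of $R$ independent repetitions, use three independent, pairwise independent hashes. They assign:

* to each colour, one of $\kappa t$ buckets;
* to each edge, a level, equal to $i$ with probability $2^{-i}$ for $1\le i\le\lceil2\log_2n\rceil$, with one extra level for the remaining probability;
* to each edge, one of $t^2$ slots.

The level is the position of the first one in a hash value. All of these take constant time to compute [9, 10]. For each triple (bucket, level, slot), keep the number of its edges and the XOR of their names. A cell with count one reveals a true edge.

Consider a bucket with $m\ge1$ edges. If $m<2t$, a fixed edge is alone in its slot except with probability $2/t$. Otherwise, choose $i$ with $t\le m2^{-i}<2t$. By Chebyshev's inequality, level $i$ has between $1$ and $4t$ edges, except with probability $1/t$. A fixed one of them is then alone in its slot, except with probability $4/t$. So a nonempty bucket reveals an edge with probability at least $1-5/t$.

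Fix $X'\subseteq X$ of size $\min(|X|,2K)\le\kappa$. Call a colour of $X'$ *served* if its bucket reveals an edge and contains no other colour of $X'$. In one repetition, each colour of $X'$ is unserved with probability at most $6/t$.

If $X'=X$, whp every colour is served in some repetition, and we obtain an edge of every colour in $X$. Otherwise, Markov's inequality shows that a repetition serves at least $K$ colours with probability at least $1-12/t$. Their buckets reveal $K$ edges of distinct colours. Whp this happens in some repetition. ∎

Take $t=32$ for Theorem 1(a). For Theorem 1(b), assume $\gamma\le1$ and take $t=\Theta(\kappa^{\gamma/3})$, so that $R=O(1)$. A fixed edge is monochromatic with probability $O(1/\kappa)$ over the choice of $g$. Thus this sketch meets the update bounds of Theorem 1, and its space bounds for $W=1$.

**Lemma 5.** For fixed $\Gamma$, the following holds with probability $1-O(\kappa Q^{-1/4})$ over $g$. Either $|X|\ge K$, or every set $F$ consisting of one monochromatic edge of each colour in $X$ leaves at most $Q^3$ edges in $\Gamma-V(F)$.

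**Proof.** Put $\lambda=Q^{1/4}$. Let $J$ be an edge-maximal subgraph of $\Gamma$ with maximum degree at most $Q$.

*Case 1: $J$ has at least $\lambda Q$ edges.* Keep exactly $\lambda Q$ of them. Let $Y_b$ count the kept edges with both ends of colour $b$, and let $Y=\sum_bY_b$. The events that individual edges are monochromatic are pairwise independent, so $\mathbb EY=\lambda$ and $\operatorname{Var}Y\le\lambda$. Counting equal, adjacent and disjoint pairs of edges gives
$$\mathbb E\sum_bY_b^2\le\lambda+\frac{\lambda Q\cdot2Q}{Q^2}+\frac{(\lambda Q)^2}{Q^3}\le4\lambda.$$
Except with probability $(4+16K)/\lambda$, we have $Y\ge\lambda/2$ and $\sum_bY_b^2\le\lambda^2/(4K)$. Cauchy–Schwarz then gives $|X|\ge Y^2/\sum_bY_b^2\ge K$.

*Case 2: $J$ has fewer than $\lambda Q$ edges.* Let $D$ be the set of vertices of degree $Q$ in $J$. Then $|D|\le2\lambda$, and every edge of $\Gamma$ lies in $J$ or meets $D$.

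Consider $v\in D$ with $\deg_\Gamma(v)\ge Q^2$, and fix $Q^2$ of its neighbours. By Chebyshev's inequality, one of them has colour $g(v)$, except with probability $1/Q$.

If colour $g(v)$ contains an edge avoiding $v$, then it contains another vertex of $D$ or an edge of $J$ avoiding $v$. This has probability at most $2\lambda/Q+\lambda Q/Q^2=3\lambda/Q$.

So, except with probability $8\lambda^2/Q$, every such $v$ belongs to $V(F)$. At most $\lambda Q+2\lambda Q^2\le Q^3$ edges remain. ∎

**Lemma 6.** There is a cheap sketch which, given $S\subseteq V$ with $|S|\le20k$, returns a set $N$ of at most $K$ disjoint pairs outside $S$, such that:

1. If $\Gamma-S$ has no edges, then always $N=\emptyset$.
2. For fixed $\Gamma,S$ with at most $Q^3$ edges in $\Gamma-S$, whp $N$ is a matching of $\Gamma-S$ that is maximal or has size $K$.

**Proof.** Let $\xi_1,\dots,\xi_T$ be fast hashes from edges to $[\tau]$. Define
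$$E_0=E(\Gamma),\qquad E_i=\{e\in E_{i-1}:\xi_i(e)=1\}.$$
Choose the constant $T$ so that whp no edge of $E_T$ avoids $S$. For each $i<T$, keep the sketch of Lemma 3 for the adjacency matrix of $E_i$.

Start with $N=\emptyset$. For $i=T-1,\dots,0$, decode sketch $i$ with $U=S\cup V(N)$. Greedily add the reported pairs outside $U$, in order of their names. Stop as soon as $|N|=K$. Part 1 follows from Lemma 3(2).

For part 2, define the *depth* of an edge as the largest $i$ for which it lies in $E_i$. Let $N_i$ be the greedy matching on the edges of $E_i$ avoiding $S$, scanned by decreasing depth and then by name, and stopped at size $K$. If $N_T=\emptyset$ and all decodings are correct, the algorithm holds $N_i$ after level $i$.

The matchings $N_i$ do not depend on the randomness of the matrix sketches. It therefore suffices to prove the following for each $i\ge1$: whp either $|N_i|=K$, or the adjacency matrix of $E_{i-1}$ is admissible with $U=S\cup V(N_i)$.

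Fix all the hashes $\xi_j$ with $j\ne i$. Order the edges of $E_{i-1}$ avoiding $S$ by the depth they would have if their $\xi_i$-value were $1$, largest first, and then by name. We can generate $N_i$ by scanning this list. Whenever an edge has both ends unmatched, we *inspect* its $\xi_i$-value and take the edge if that value is $1$. If $|N_i|<K$, every edge of $E_{i-1}$ avoiding $U$ was inspected and rejected.

So the desired statement fails only if one of these events occurs:

* The process makes $\kappa\sigma$ inspections, and fewer than $K$ of them succeed.
* Within the first $\kappa\sigma$ inspections, some vertex has its first $\sigma$ inspected edges all rejected.

Both events depend only on the first $\kappa\sigma\le\kappa^{4/3}$ inspections. Their probabilities are therefore the same as for a fully random $\xi_i$. The first has probability $e^{-\Omega(\kappa\tau)}$ by the Chernoff bound. The second has probability at most $2Q^3(1-1/\tau)^\sigma\le2Q^3e^{-\tau}$. ∎

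## 5. Proof of Theorem 1

For every class we keep three independent groups of sketches, described in Sections 5.1, 5.2 and 5.3. Together they consist of two sketches from Lemma 4 and a constant number of cheap sketches and fast hashes. An update touches only its own class. This gives the claimed storage and update bounds. It remains to describe the query.

### 5.1 Selecting at most $4k^2$ classes

Since $W$ can be much larger than any power of $k$, we cannot take a union bound over all classes. We first discard most of them using a test with one-sided error.

For each class $w$, keep its own colouring and its own sketches from Lemmas 4 and 6. For $|S|\le4k$, define $\mathrm{Avoid}_w(S)$ as follows. Compute $F$. If some edge of $F$ avoids $S$, return it. Otherwise, apply Lemma 6 with $S\cup V(F)$ and return any resulting pair, or "none" if there is none.

If $G_w-S$ has no edges, the answer is always "none".

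Suppose instead that $G_w-S$ has an edge $e$. We claim that a true edge of $G_w-S$ is returned with probability $1-O(\kappa Q^{-1/4})$. Except with probability $O(k/Q)$, neither end of $e$ shares a colour with a vertex of $S$. Assume this, together with the conclusions of Lemmas 4–6. The only case to check is when every edge of $F$ meets $S$. Then $e$ avoids $V(F)$. Also $|F|\le4k<K$, so $F$ contains an edge of every colour in $X$. Thus $G_w-V(F)$ has at most $Q^3$ edges, and Lemma 6 returns a nonempty matching. This proves the claim.

Now process the classes by decreasing weight, starting with $\Lambda=\emptyset$. For class $w$, let $S$ be the set of vertices of degree $2k$ in $\Lambda$, and call $\mathrm{Avoid}_w(S)$. If it returns a pair, add that pair to $\Lambda$ and *select* the class. Stop when $|\Lambda|=4k^2$. Degrees in $\Lambda$ never exceed $2k$, and $|S|\le4k$ throughout.

Each call uses fresh randomness, and only calls for which $G_w-S$ has an edge can err. Up to and including the first error, there are at most $4k^2$ such calls. So all calls are correct with probability $1-O(\kappa^3Q^{-1/4})$.

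In that event, **every maximum-weight $k$-matching uses only selected classes**. To see this, let a $k$-matching $M$ contain an edge $e$ of an unselected class.

* If the class was examined, an end of $e$ has $2k$ heavier edges in $\Lambda$. One of them avoids the $2k-2$ vertices of $M-e$.
* Otherwise, $\Lambda$ has $4k^2$ heavier edges. At most $2k(2k-2)$ of them meet $M-e$.

In both cases, $e$ can be replaced by a heavier edge. From now on we consider only selected classes.

### 5.2 Reducing to graphs with known covers

Use a new colouring $g$, shared by all classes, and new sketches from Lemmas 4 and 6.

For each selected class $w$, obtain $F_w$ from Lemma 4. If $|F_w|<K$, obtain $N_w$ from Lemma 6 with $S=V(F_w)$. Otherwise put $N_w=\emptyset$. Call $w$ *saturated* if $|F_w|+|N_w|\ge K$, and put $C_w=V(N_w)$.

With probability $1-O(\kappa^3Q^{-1/4})$, the following hold for all selected classes:

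* $F_w\cup N_w$ is a matching in $G_w$.
* If $w$ is unsaturated, $G_w-V(F_w)$ has at most $Q^3$ edges, and $C_w$ is a vertex cover of it.

Define $G'=\bigcup_wG'_w$, where
$$G'_w=\begin{cases}F_w\cup N_w&\text{if $w$ is saturated,}\\ F_w\cup(G_w-V(F_w))&\text{otherwise.}\end{cases}$$

Suppose $G$ has a $k$-matching, and fix an optimal one, $M^*$. With probability $1-O(k^2/Q)$, its vertices have distinct colours. We then transform it into a $k$-matching of $G'$ with the same weight, in two steps.

First, consider each edge of $M^*$ that lies in an unsaturated class $w$ and meets $V(F_w)$. Replace it by an edge of $F_w$ that meets it. The new edge uses only a colour of the old edge, so the result is still a matching.

Second, replace the edges of saturated classes one at a time. The other $k-1$ edges meet at most $2k-2<K$ edges of the matching $F_w\cup N_w$, so a replacement is always available.

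It therefore suffices to solve the problem in $G'$. This graph may still be too large to recover from the sketches.

### 5.3 Random priorities

Let $T$ now be the constant with $\tau^T=Q^3$. Let $d$ be a large even constant, and let $p=\kappa^{O(1)}$ be a prime exceeding a large constant power of $Q$.

For each class $w$, choose fast hashes $\psi,a_0,\dots,a_{d-1}:V\to\mathbb F_p$. For an ordered pair $(u,v)$, let $\ell_w(u,v)$ be the largest $i\in\{0,\dots,T\}$ such that
$$\Big(\sum_{r<d}a_r(u)\psi(v)^r\Big)\bmod p<\lceil p/\tau^i\rceil.$$
For each $i$, keep the sketch of Lemma 3 for the matrix defined by
$$A^{w,i}_{uv}=1\iff uv\in G_w\text{ and }\ell_w(u,v)\ge i.$$
In particular, $A^{w,0}$ is the adjacency matrix of $G_w$.

Fix successful outcomes of Sections 5.1 and 5.2. For each selected unsaturated class, whp $\psi$ is injective on the non-isolated vertices of $G_w-V(F_w)$. Fix these functions $\psi$. Since $|C_w|\le\kappa$, the functions $\ell_w(c,\cdot)$ for $c\in C_w$ are mutually independent, and they are also independent across classes. Each is $d$-wise independent on the non-isolated vertices just mentioned. The probabilities $p_i=\Pr[\ell_w(c,v)\ge i]$ satisfy
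$$p_{i+1}\ge p_i/\tau,\qquad p_T\le2/Q^3.\tag{2}$$

If $w$ is unsaturated and $cv\in G'_w$ has $c\in C_w$ and $v\notin C_w$, give this edge *priority* $1+\ell_w(c,v)$. All other edges of $G'$ have priority $0$. Compare edge sets lexicographically by the value
$$\Big(\text{total weight},\ \text{total priority},\ \sum_e2^{\mathrm{name}(e)}\Big),$$
where edge names are distinct positive integers. This value is additive, and distinct edge sets have distinct values. Let $M_j$ be the best $j$-matching of $G'$, when one exists.

**Lemma 7 (stability).**

1. If $M_{j+1}$ exists, then $V(M_{j+1})$ consists of $V(M_j)$ and two more vertices.
2. Suppose $j\ge1$ and $M_j$ exists. For any vertex $c$, the best $(j-1)$-matching $M'$ of $G'-c$ satisfies $|V(M_j)\mathbin\triangle V(M')|\le4$.

**Proof.** In each part we have two matchings whose sizes differ by one. Define the *surplus* of a component of their symmetric difference as its number of edges from the larger matching minus its number from the smaller. Surpluses lie in $\{-1,0,1\}$ and sum to $1$.

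Call a component *free* if it avoids $c$. In part 1, call every component free. No nonempty family of free components has total surplus zero. Otherwise, exchanging that family between the two matchings would keep both feasible, change both, and preserve the sum of their values. One of the two would improve.

So all free components have the same nonzero surplus. In part 1, there is therefore exactly one component, an augmenting path.

In part 2, the component containing $c$, if there is one, is a path starting with an edge of $M_j$. Its surplus is $0$ or $1$, so there is at most one free component. The symmetric difference thus has at most four path endpoints. ∎

Fix $j<k$ such that $M_j$ exists, an unsaturated class $w$, and $c\in C_w$. Put
$$U=V(M_j)\cup V(F_w)\cup C_w,\qquad B_i(c)=\{v\notin U:A^{w,i}_{cv}=1\}.$$
Then $|U|\le12k\le\kappa$, and the sets $B_i(c)$ shrink as $i$ grows.

Let $i(c)$ be the largest $i$ with $|B_i(c)|\ge3$. If there is no such $i$, call $c$ *closed* and put $i(c)=0$.

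**Lemma 8.** Whp $|B_{i(c)}(c)|\le\sigma$ for all such $j,w,c$.

**Proof.** Let $M'$ be as in Lemma 7(2), or empty if $j=0$. The function $\ell_w(c,\cdot)$ affects only the priorities of edges at $c$. So $M'$ is determined once we fix the other level functions, which we now do. Let
$$Y_i=\big|\{v\notin V(M')\cup V(F_w)\cup C_w:A^{w,i}_{cv}=1\}\big|.$$
By Lemma 7, $Y_i$ and $|B_i(c)|$ differ by at most $4$. Moreover, $Y_i$ is a sum of $d$-wise independent indicators. By (2), its mean $\mu_i$ satisfies $\mu_{i+1}\ge\mu_i/\tau$ and $\mu_T\le2$.

Let $i_0$ be the least index with $\mu_{i_0}\le\sigma/2$. Either $i_0=0$ or $\mu_{i_0}>\tau/2$.

We use the Bellare–Rompel inequality [11]. For even $d\ge4$, a sum $Y$ of $d$-wise independent indicators with mean $\mu$ satisfies
$$\Pr[|Y-\mu|\ge x]\le8\big((d\mu+d^2)/x^2\big)^{d/2}.$$
Apply it with $x=\sigma/4$ and, if $i_0>0$, also with $x=\mu_{i_0}/2$. Except with probability $O(\tau^{-d/2})$, we have $Y_{i_0}\le\sigma-4$, and also $Y_{i_0}\ge7$ if $i_0>0$.

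It follows that $i(c)\ge i_0$ and $|B_{i(c)}(c)|\le|B_{i_0}(c)|\le\sigma$. Finish with a union bound over the $O(k^4)$ triples $(j,w,c)$. ∎

### 5.4 Computing $M_{j+1}$ from $M_j$

Start with $M_0=\emptyset$. Given $M_j$, decode every matrix $A^{w,i}$ of every unsaturated class, using the set $U$ defined above.

All these pairs are admissible, because $G_w-U$ has no edges. The matrices and the sets $U$ are defined without reference to the internal randomness of these sketches. So whp Lemma 3(1) holds for all of them, simultaneously for all $j$.

Consider an unsaturated class $w$. Every column $v\notin C_w\cup V(F_w)$ is light, because all neighbours of $v$ in $G_w$ lie in $U$. By Lemma 8, row $c\in C_w$ is light at every level $i\ge i(c)$. Scanning the levels downward from $T$ therefore finds $i(c)$ and determines whether $c$ is closed, while reading only light rows. If $c$ and $c'$ are both closed, then row $c$ and column $c'$ of the symmetric matrix $A^{w,0}$ are light.

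We can thus recover the subgraph $H\subseteq G'$ consisting of:

* $G'_w$ for each saturated class, and $F_w$ for each unsaturated class;
* for each unsaturated class, the edges $cv$ with $c\in C_w$, $v\notin C_w\cup V(F_w)$ and $\ell_w(c,v)\ge i(c)$;
* for each unsaturated class, the edges joining two closed vertices of $C_w$.

**Lemma 9.** If $M_{j+1}$ exists, then $M_{j+1}\subseteq H$.

**Proof.** Suppose $e\in M_{j+1}\setminus H$. By the definition of $H$, the edge $e$ belongs to an unsaturated class $w$, has an end $c\in C_w$ that is not closed, and has priority at most $i(c)$.

The set $B_{i(c)}(c)$ has at least three vertices, all outside $V(M_j)$. By Lemma 7(1), one of them, $v$, lies outside $V(M_{j+1})$. The edge $cv\in G'_w$ has the same weight as $e$ and priority at least $i(c)+1$. Replacing $e$ by $cv$ improves $M_{j+1}$, a contradiction. ∎

Hence the best $(j+1)$-matching of $H$ is $M_{j+1}$. If $H$ has no $(j+1)$-matching, report that no $k$-matching exists. Otherwise continue, and finally output $M_k$.

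**Error probability.** Choosing the whp exponents large enough, the total error probability is
$$O(\kappa^3Q^{-1/4})=O(\kappa^{-\beta-1})\le(2k)^{-\beta}.$$

**Query resources.** For each selected class, store its part of $H$ as a bit matrix on $U$ and a list of $O(\kappa\sigma)$ further edges. Abort if a list grows beyond this bound.

Weight and priority combine into one $O(\log n)$-bit weight. To enforce the third criterion, scan the edges by decreasing name. Keep an edge if some matching that is optimal for the combined weight contains it and all edges kept so far.

Each such test is a maximum-weight matching problem of prescribed size. It reduces to weighted perfect matching by adding dummy vertices. Edmonds' algorithm [12] solves it in polynomial time. With read-only access to the edges, it stores only a matching, an alternating forest, the blossoms and the dual variables, which take $O(1)$ words per vertex.

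The graph $H$ has $O(W\kappa\sigma)$ non-isolated vertices. So the query fits in the claimed space, and Theorem 1 follows. ∎

## 6. Proof of Theorem 2

The notation in this section is independent of Sections 2–5. We allow the algorithm a free random tape $\omega$.

Assume first that $Wk^2\le n^{2-\gamma}$, and put $N=\lfloor n^{\gamma/2}/5\rfloor$. There is room for $\lceil\sqrt W\rceil$ left groups, $\lceil\sqrt W\rceil$ right groups and one spare group, each of $kN$ vertices. Assign a different (left, right) pair of groups to each weight. Edges placed in different pairs are then distinct.

### 6.1 The bound $\Omega(Wk^2)$

In Augmented Index, Alice holds $b$ bits, and Bob holds an index and all the later bits. For Bob to learn the indexed bit with probability $2/3$, Alice must send $\Omega(b)$ bits, even with public randomness [13].

Let $W\ge2$ and $m=\lceil k/2\rceil$. Alice encodes $(W-1)m^2$ bits as one $m\times m$ bipartite graph for each weight $1,\dots,W-1$. She sends the algorithm's memory to Bob.

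Suppose Bob's bit corresponds to the pair $uv$ in the block of weight $w$. He deletes all heavier blocks. Using spare vertices, he inserts a matching of $k-1$ edges of weight $W$. It has a pendant edge at each of the other $2m-2\le k-1$ vertices of the block, and its remaining edges are isolated.

If $uv$ is present, the unique optimal $k$-matching consists of these edges and $uv$. If $uv$ is absent, no correct output contains it. So Bob learns his bit, and the memory has $\Omega(Wk^2)$ bits.

For $W=1$, use a single block. The construction then has $2k$ vertices and has a $k$-matching exactly when $uv$ is present. This is the bound of [2], valid for all $k\le n/2$. It proves Theorem 2 for $W=1$ and $k>\sqrt n$, where the term $k^2$ dominates. The case $W=1$, $k\le\sqrt n$ satisfies $Wk^2\le n$ and is covered by the general argument.

### 6.2 The bound $\Omega(Wk\log(2k)\log^2n)$

Put $t=\frac14\ln k$ if $k\ge384^2$, and $t=1/11$ otherwise. Define
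$$\theta=e^{-1/t},\quad m=m_0=\lfloor\sqrt N\rfloor,\quad m_{r+1}=\lfloor\theta m_r\rfloor,\quad \rho=\lfloor\tfrac t2\ln m\rfloor.$$
For large $n$, we have $m_\rho\ge\theta^\rho m-1/(1-\theta)\ge\sqrt m-t-1\ge1$. Also $\rho=\Theta(\log(2k)\log n)$.

**The input.** For each weight $w$, lay out $k$ vertex-disjoint stars with $N$ possible leaves each. Independently for each star $a=(w,i)$, choose:

* a uniform $m$-set $S_a$ of leaves;
* a uniform $r_a\in\{0,\dots,\rho-1\}$;
* a uniform $m_{r_a}$-subset $R_a\subseteq S_a$.

Put $T_a=S_a\setminus R_a$. The size of $T_a$ determines $r_a$. For every $a=(w,i)$, insert the edges from the centre of $a$ to $S_a$, with weight $w$. Let $\Pi$ be the resulting memory state, of $s$ bits.

*Experiment $w$* continues from $\Pi$. It deletes all edges of weight above $w$, deletes the edges to $T_{w,1},\dots,T_{w,k}$, and queries the algorithm. A correct output contains one leaf from each $R_{w,i}$. Let $\mathcal E_w$ be the event that the output is correct. Then $\Pr[\mathcal E_w]\ge2/3$.

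Order the stars by decreasing $w$ and then by increasing $i$. Let $\Sigma_a$ consist of $\omega$, all sets $T_b$, and the sets $S_b$ for stars $b$ preceding $a$. The chain rule gives
$$s\ge\sum_aI(S_a;\Pi\mid\Sigma_a).\tag{3}$$

**Extracting many leaves.** Fix $a=(w,i)$. Let $\zeta$ be new independent randomness, consisting of a uniform ordering of the $N$ leaves of $a$ and one seed per round. Start with $P_{r_a}=R_a$. In each round $r=r_a,\dots,\rho-1$:

1. Use that round's seed to resample $T_{w,1},\dots,T_{w,i-1}$ from their distributions given $S_{w,1},\dots,S_{w,i-1}$.
2. Run experiment $w$ from $\Pi$ with these sets, and with $S_a\setminus P_r$ in place of $T_a$.
3. Let $y_r$ be the output leaf of star $a$, or a dummy symbol if there is no unique such leaf. Call the round a *hit* if $y_r\in P_r$.
4. Let $P_{r+1}$ consist of the first $m_{r+1}$ elements of $P_r\setminus\{y_r\}$ in the ordering.

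Let $h_a$ be the number of hits.

**Lemma 10.** $I(S_a;\Pi\mid\Sigma_a)\ge\mathbb E[h_a]\log_2(\sqrt N-1)-\rho$.

**Proof.** Given $\Sigma_a$ and $\zeta$, the set $R_a$ is uniform among $\binom{N'}{m'}$ possibilities, where $N'=N-|T_a|$ and $m'=m_{r_a}$.

Let $L$ be the set of elements of $R_a$ that are never found by a hit. Given $\Pi,\Sigma_a,\zeta$, the set $L$ and the set of hit rounds determine $R_a$, as follows. Suppose we know $S_a\setminus P_r$, which initially is $T_a$. We can then run round $r$ and learn $y_r$. The elements other than $y_r$ discarded in this round are the last remaining elements of $L$ in the ordering, and we know how many there are. So we obtain $S_a\setminus P_{r+1}$. At the end, we know every element found by a hit.

Consequently,
$$H(R_a\mid\Pi,\Sigma_a,\zeta)\le\rho+\mathbb E\log_2\binom{N'}{m'-h_a}.$$
For $1\le j\le m'$,
$$\binom{N'}j\Big/\binom{N'}{j-1}\ge\frac{N-m}m\ge\sqrt N-1.$$
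Subtracting the two entropies gives the claimed bound for $I(R_a;\Pi\mid\Sigma_a,\zeta)$. This equals $I(S_a;\Pi\mid\Sigma_a)$, since $\Sigma_a$ contains $T_a$ and $\zeta$ is independent of the input and $\omega$. ∎

Let $\Xi$ consist of $\omega$, all sets $S_b$, and $T_{w,i+1},\dots,T_{w,k}$. The next lemma compares the adaptive queries with the original input distribution.

**Lemma 11.** For every nonnegative function $\Phi$,
$$\mathbb E\sum_{r=r_a}^{\rho-1}\Phi(\Xi,P_r)\le e^{2t}\rho\;\mathbb E\,\Phi(\Xi,R_a).$$

**Proof.** Condition on $\Xi$, $r_a$ and the round seeds. Each $y_j$ is then a function of $P_j$. Given $P_{r_a},\dots,P_j$, the ordering within $P_j$ is still uniform, since permuting it does not change this history. So $P_{j+1}$ is a uniform $m_{j+1}$-subset of $P_j\setminus\{y_j\}$.

Fix $r\ge r_a$ and an $m_r$-set $P\subseteq S_a$. We have $P_r=P$ exactly when $P$ lies in $P_{r_a}$ and survives every step up to $r$. Therefore
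$$\Pr[P_r=P]\le\frac{\binom{m_{r_a}}{m_r}}{\binom m{m_r}}\prod_{j=r_a}^{r-1}\frac{\binom{m_{j+1}}{m_r}}{\binom{m_j-1}{m_r}}
=\binom m{m_r}^{-1}\prod_{j=r_a}^{r-1}\frac1{1-m_r/m_j}.$$
Since $m_r/m_j\le\theta^{r-j}$, the logarithm of the last product is at most
$$\sum_{l\ge1}-\ln(1-\theta^l)=\sum_{b\ge1}\frac1{b(e^{b/t}-1)}\le t\sum_{b\ge1}b^{-2}\le2t.$$
Thus the law of $P_r$ is pointwise at most $e^{2t}$ times the uniform law on $m_r$-subsets of $S_a$. Given $\Xi$, the law of $R_a$ is the average of these $\rho$ uniform laws. Summing over $r$ proves the lemma. ∎

**Lemma 12.** For each $w$, at least half of the stars $a=(w,i)$ satisfy $\mathbb E h_a\ge\rho/48$.

**Proof.** Put $\varphi(\Xi,P)=\Pr[\mathcal E_w\mid\Xi,R_a=P]$. Each round uses a fresh seed. So, given $\Xi$, $r_a$ and $P_r$, round $r$ is a hit with probability at least $\varphi(\Xi,P_r)$. The number of rounds is independent of $\Xi$ and has mean at least $\rho/2$.

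If $k<384^2$, apply Lemma 11 to $\Phi=1-\varphi$. The expected number of misses is at most $e^{2/11}\rho/3\le0.4\rho$. Hence $\mathbb Eh_a\ge\rho/10$.

Now let $k\ge384^2$. For $1\le i\le k+1$, put
$$z_i=\Pr[\mathcal E_w\mid\omega,(S_b)_b,T_{w,i},\dots,T_{w,k}].$$
The sequence $z_{k+1},\dots,z_1$ is a martingale in $[0,1]$, so $\sum_i\mathbb E(z_i-z_{i+1})^2\le1$. At least half of the indices therefore satisfy $\mathbb E(z_i-z_{i+1})^2\le2/k$. Fix such an $i$.

We have $z_i=\varphi(\Xi,R_a)$, and $z_{i+1}$ is a function of $\Xi$. Since $\mathbb Ez_{i+1}\ge2/3$, we have $\Pr[z_{i+1}\ge1/2]\ge1/3$. So the expected number of rounds run while $z_{i+1}\ge1/2$ is at least $\rho/6$.

Let $\Phi(\Xi,P)$ be the indicator that $z_{i+1}\ge1/2$ and $\varphi(\Xi,P)<1/4$. Markov's inequality gives $\mathbb E\Phi(\Xi,R_a)\le32/k$. Since $e^{2t}=\sqrt k$, Lemma 11 shows that the expected number of rounds with $\varphi(\Xi,P_r)\ge1/4$ is at least
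$$\frac\rho6-\frac{32\rho}{\sqrt k}\ge\frac\rho{12}.$$
Each such round is a hit with probability at least $1/4$. ∎

Combining (3) with Lemmas 10 and 12 gives, for large $n$,
$$s\ge\frac{Wk}2\,\rho\left(\frac{\log_2(\sqrt N-1)}{48}-1\right)=\Omega\big(Wk\log(2k)\log^2n\big).$$
Together with Section 6.1, this proves Theorem 2. ∎
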